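# Roots by a single induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hog-Angeloni and Matveev gave two conditions on an oriented graph under which every vertex has exactly one root. We prove their theorem in four sentences, obtaining existence and uniqueness from the same induction. We also shorten the proofs of its applications to spherical, disc and annular reductions of 3-manifolds.

## 1 Introduction

Simplify an object until no further move applies, and call the result a *root*. The main theorem of Hog-Angeloni and Matveev [5, Theorem 1] says that two conditions, (CF) and (EE), force every object to have exactly one root. It is a version of Newman's Diamond Lemma [10]; see [9] for its later development.

Section 2 contains a complete proof of this theorem that cites nothing. The original proof is already short, so the gain is modest. Ours is the shortest we know, but its method, well-founded induction, is standard in this subject [2, 6], and specialists may regard the argument as folklore. The closest topological precedent is Kuperberg's comparison of moves by their unique irreducible descendants [8].

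Most of the labour in [5] goes into checking the hypotheses, and there more can be saved. Section 3 treats spheres and discs without checking (EE) at all. Section 4 replaces the longest case analysis of [5] by one computation. Neither section is needed for the main theorem. We do not revisit the other applications in [5].

## 2 Existence and uniqueness of a root

Let $\Gamma$ be an oriented graph.

**Definition 1.** A *root* of a vertex $v$ is a vertex that has no outgoing edges and is reached from $v$ by an oriented path, possibly of length zero.

**Definition 2.** Two edges leaving the same vertex are *elementary equivalent* if their endpoints have a common root. We write $\sim$ for the equivalence relation that this generates.

**Definition 3.** The graph $\Gamma$ has property (CF) if some map $c$ from its vertices to a well ordered set strictly decreases along every edge. It has property (EE) if $e\sim d$ whenever $e$ and $d$ leave the same vertex.

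**Theorem 1** (Hog-Angeloni and Matveev). *If $\Gamma$ has properties (CF) and (EE), then every vertex $v$ has exactly one root.*

*Proof.* By induction on $c(v)$, the endpoint of each edge $e$ leaving $v$ has exactly one root, $r(e)$. If there are no such edges, then $v$ is its own only root. Otherwise the roots of $v$ are precisely the vertices $r(e)$. Elementary equivalence of $e$ and $d$ now reads $r(e)=r(d)$, so it is already an equivalence relation, and by (EE) all the $r(e)$ coincide. ∎

**Remark 1.** The proof in [5] uses the well ordering twice. It first minimizes $c$ over the descendants of $v$ to obtain a root. It then takes a least vertex with two roots, chooses paths to them, joins the first edges of these paths by a chain, and compares common roots along the chain. Above, the induction hypothesis includes existence and makes elementary equivalence transitive. This removes the first minimization, the two paths and the chain.

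The short proofs of Newman's lemma by Barendregt [1] and Huet [6] also leave existence to a separate argument. Moreover, they assume that any two edges leaving a vertex can be joined directly, whereas (EE) provides only a chain.

**Example 1.** The induction cannot be traded for the mere existence of roots. In the well-known graph
$$u\longleftarrow x\rightleftarrows y\longrightarrow w$$
every vertex has a root and (EE) holds, yet $x$ has two roots.

## 3 Spherical and disc roots

Manifolds are compact and piecewise linear, and may be disconnected or empty. Surfaces in them are properly embedded.

To *reduce* a 3-manifold $M$ along a disc, cut along it. To reduce along a sphere, cut along it and glue in two balls. A sphere is *trivial* if it bounds a ball, and a disc is *trivial* if its boundary bounds a disc in $\partial M$. We call $M$ *reduced* if all its spheres and discs are trivial. An *SD-root* of $M$ is a reduced manifold obtained from $M$ by non-trivial reductions. We write $M\approx N$ if $M$ and $N$ are homeomorphic after discarding all components $S^3$ and $D^3$.

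Besides Alexander's theorem that $S^3$ is irreducible, we use Kneser's lemma [7]: *for a given compact 3-manifold, the lengths of sequences of non-trivial spherical reductions are bounded.* As in [5], we measure the boundary by a sum of squares,
$$g(M)=\sum_C\,(2-\chi(C))^2,$$
where $C$ runs over the components of $\partial M$. Compressing $\partial M$ along a two-sided curve preserves $g$ if the curve is trivial, and lowers $g$ otherwise.

A *system* $\Sigma$ is a finite union of disjoint spheres and discs, and $M_\Sigma$ is the result of reducing along all of them. We call $\Sigma$ *complete* if $M_\Sigma$ is reduced. Any sequence of reductions can be performed along one system, because each new surface can be isotoped off the balls glued in earlier and off the copies of earlier discs.

In a reduced manifold every sphere bounds a ball and every disc cuts off a ball. Hence
$$N_\Sigma\approx N\qquad\text{for every system $\Sigma$ in a reduced manifold $N$.}\tag{1}$$

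The next lemma extends to discs the classical surgery of sphere systems; see [3, §1.1].

**Lemma 1.** *Let $\Sigma$ be a complete system transverse to a surface $F$. Suppose that a circle or arc of $\Sigma\cap F$ cuts off from $F$ a disc $E$ whose interior misses $\Sigma$. Then there is a complete system $\Sigma'$ that meets $F$ in fewer curves and satisfies $M_{\Sigma'}\approx M_\Sigma$.*

*Proof.* Let $\sigma$ be the component of $\Sigma$ containing the curve. Surgery along $E$ turns $\sigma$ into two surfaces $\sigma',\sigma''$, each a sphere or a disc. Push them off $\sigma$ to the side of $E$, and let $\Sigma'$ be $\Sigma$ with $\sigma$ replaced by $\sigma'\cup\sigma''$. Then $\Sigma'$ meets $F$ in one curve fewer.

The region between $\sigma$ and $\sigma'\cup\sigma''$ is a thickening of $\sigma\cup E$. It is a twice punctured ball if $\sigma$ is a sphere, a once punctured ball if $\sigma$ is a disc and the curve is a circle, and a ball if the curve is an arc. The punctures are bounded by the spheres among $\sigma',\sigma''$, so they are filled in $M_{\Sigma'}$. Thus $\sigma$ bounds or cuts off a ball in $M_{\Sigma'}$. By (1),
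$$M_{\Sigma'}\approx M_{\Sigma'\cup\sigma}=(M_\Sigma)_{\sigma'\cup\sigma''}\approx M_\Sigma .$$
In particular, $\Sigma'$ is complete. ∎

**Theorem 2** ([5, Theorem 4]). *Every compact 3-manifold has an SD-root, unique up to $\approx$.*

*Proof.* A sequence of non-trivial reductions contains finitely many disc reductions, since each lowers $g$. After the last of them it stops by Kneser's lemma. So roots exist.

Let $\Sigma$ and $T$ be complete systems in general position. If they meet, an innermost circle or outermost arc in $T$ provides a disc $E$ as in Lemma 1. We may therefore assume that they are disjoint, and then (1) gives $M_\Sigma\approx M_{\Sigma\cup T}\approx M_T$. ∎

If we omit discs throughout and discard only copies of $S^3$, the same proof gives the theorem on spherical roots [5, Theorem 3].

Write $[M]$ for the $\approx$-class of $M_\Sigma$, where $\Sigma$ is any complete system. A sphere or disc $F$, together with a complete system of $M_F$, forms a complete system of $M$. Hence
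$$[M_F]=[M]\qquad\text{for every sphere or disc $F$, trivial or not.}\tag{2}$$

## 4 Annular roots

Manifolds are now orientable. An annulus $A\subset M$ is *admissible* if its boundary circles lie in different components of $\partial M$. The reduction $M_A$ is obtained by cutting along $A$ and gluing $D^2\times I$ to each copy of $A$ along $\partial D^2\times I$. It is *non-trivial* if $A$ is incompressible. In that case both boundary circles are non-trivial in $\partial M$, so $g(M_A)<g(M)$. *SDA-roots* are defined using all three kinds of non-trivial reduction.

No reduction joins two boundary components. So an admissible annulus stays admissible after reduction along a surface disjoint from it.

Let $\Gamma$ be the graph whose vertices are the $\approx$-classes of reduced manifolds. For each incompressible admissible annulus $A$ in a reduced manifold $N$, join $[N]$ to $[N_A]$ by an edge $e_A$; annuli giving the same endpoints give the same edge. Write $M\Rightarrow M'$ if an oriented path, possibly of length zero, leads from $[M]$ to $[M']$.

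**Lemma 2.** *We have $M\Rightarrow M_F$ for every sphere, disc or admissible annulus $F$ in any manifold $M$.*

*Proof.* By (2) we may assume that $F$ is an annulus $A$.

Suppose that $A$ has a compressing disc. We adapt [5, Lemma 8]. Surgery along this disc gives two discs $D',D''$ disjoint from $A$. In $M_{D'\cup D''}$, the annulus $A$ cuts off a copy of $D^2\times I$ with side $A$. Hence
$$M_{A\cup D'\cup D''}\cong M_{D'\cup D''}\sqcup (S^2\times I).$$
The middle sphere reduces $S^2\times I$ to two balls, so (2) gives $[M_A]=[M]$.

Suppose that $A$ is incompressible, and choose a complete system $\Sigma$ meeting it transversely in as few curves as possible. Every arc of $\Sigma\cap A$ has both ends in one component of $\partial M$, so it cuts off a disc from $A$. By Lemma 1 and minimality, $\Sigma\cap A$ therefore consists of core circles of $A$. If there were any, one that is innermost in $\Sigma$ would bound a compressing disc for $A$. So $\Sigma\cap A=\emptyset$, and $[M_A]=[(M_\Sigma)_A]$ by (2). This vertex is the endpoint of an edge leaving $[M]$ if $A$ is incompressible in $M_\Sigma$. Otherwise it equals $[M]$ by the previous paragraph. ∎

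**Lemma 3.** *The graph $\Gamma$ has properties (CF) and (EE).*

*Proof.* The function $g$ gives (CF). In particular every oriented path terminates, so
$$e_A\sim e_B\qquad\text{whenever $N_A\Rightarrow L$ and $N_B\Rightarrow L$ for some $L$.}\tag{3}$$

Let $A,B$ be transverse incompressible admissible annuli in a reduced manifold $N$. We prove $e_A\sim e_B$ by induction on the number $m$ of curves in $A\cap B$. For $m=0$, apply Lemma 2 and (3) with $L=N_{A\cup B}$. Now let $m>0$.

**Trivial curves.** Suppose that some curve cuts off a disc $E$ from one of the annuli, say $A$. Choose it so that the interior of $E$ misses $B$. The curve also cuts off a disc $E'$ from $B$: for a circle this follows from incompressibility, and for an arc from admissibility. The sphere or disc $E\cup E'$ bounds or cuts off a ball, which meets at most one component of $\partial N$. The rest of $B$ is connected and meets two components, so it lies outside this ball. Pushing $E'$ across the ball lowers $m$ without changing $e_B$.

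If there are no trivial curves, then the curves are all core circles of both annuli or all spanning arcs of both.

**Core circles.** We use the exchange from [5, 8]. Choose circles $a\subset\partial A$ and $b\subset\partial B$ in different components of $\partial N$. Follow $A$ from $a$ to the first intersection circle, and then follow $B$ to $b$. A small push makes the resulting admissible annulus $X$ disjoint from $B$, with fewer than $m$ circles in $X\cap A$. It is incompressible, because $a$ is non-trivial in $\partial N$ and $N$ is reduced. By induction, $e_A\sim e_X\sim e_B$.

**Spanning arcs.** We use the neighbourhood considered by Kuperberg [8]. The arcs cut both annuli into rectangles. So a regular neighbourhood of $A\cup B$ is a product $P\times I$ in which $A$ and $B$ are vertical, and $P$ is an orientable surface. Its frontier $Z=\partial P\times I$ consists of admissible annuli disjoint from $A\cup B$.

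Let $L$ be the part of $N_Z$ that comes from outside $P\times I$. Then
$$(N_A)_Z=L\sqcup(Q\times I)$$
for a closed orientable surface $Q$. Vertical annuli over non-separating curves reduce $Q\times I$ to copies of $S^2\times I$, and these reduce to balls. Lemma 2 gives $N_A\Rightarrow L$. By symmetry $N_B\Rightarrow L$, and (3) applies. ∎

The last step replaces Cases 1, 2, 3.1–3.3 and 4 in the proof of [5, Lemma 9]. Lemma 2 makes it unnecessary to ask whether the annuli of $Z$ are incompressible.

**Theorem 3** ([4]; [5, Theorem 12]). *Every compact orientable 3-manifold $M$ has an SDA-root, unique up to $\approx$.*

*Proof.* By Theorem 1 and Lemma 3, the vertex $[M]$ has exactly one root in $\Gamma$. A path to it is realized by non-trivial reductions of $M$, so an SDA-root exists. If $R$ is any SDA-root, then $R$ is reduced, no edge leaves $[R]$, and $M\Rightarrow R$ by Lemma 2. So $R$ represents the root of $[M]$. ∎

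**Example 2.** Orientability is assumed in [4] but not repeated in [5, Theorem 12], and it is needed. Let $K$ be the Klein bottle. The vertical annulus over a non-separating two-sided curve reduces $K\times I$ to $S^2\times I$, whose root is empty up to $\approx$. The vertical annulus over a curve separating $K$ into two Möbius bands reduces it to two copies of $\mathbb{R}P^2\times I$. Every two-sided curve in $\mathbb{R}P^2$ is trivial, so the four boundary projective planes survive all further non-trivial reductions. Thus $K\times I$ has two different roots.
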